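\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ns}[1]{\norm{#1}^2}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\bbr}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\pp}[1]{(\!( #1 )\!)}
\newcommand{\jg}{\llbracket\gamma\rrbracket}
\def\dt{\partial_t}
\def\p{\partial}
\def\db{\bar\partial}
\def\nab{\nabla}
\def\ls{\lesssim}
\def\ep{\varepsilon}
\def\epm{\ep_{\max}}
\def\omeq{\omega_{\mathrm{eq}}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\sg{\mathbb{D}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\Eb{\bar{\mathcal{E}}}
\def\N{\mathcal{N}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\X{\mathfrak{X}}
\def\Y{\mathfrak{Y}}
\def\sw{\mathscr{W}}
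\DeclareMathOperator{\diverge}{div}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\title[Stability of contact lines: a short proof]{Stability of contact lines in 2D Navier--Stokes flow: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a viscous incompressible fluid in a two-dimensional open vessel, subject to gravity, surface tension and Navier slip, with moving contact points and contact angles. Guo and Tice proved an a priori estimate showing that small solutions approach the capillary equilibrium exponentially fast, for every equilibrium angle in $(0,\pi)$. We give a short proof of this estimate. It rests on one energy identity, at the highest order in time, and one Lipschitz estimate for the stationary problem, which we derive from the weighted Calder\'on--Zygmund inequality. The proof also gives the endpoint bound $\dt^2\eta\in L^2H^{3/2}$ for the surface perturbation, which the original argument does not reach.
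\end{abstract}

\maketitle

\section{Introduction}

\subsection{Equations of motion}
The subject of this paper is the stability theorem of Guo and Tice \cite{GT} for a viscous fluid with moving contact points. We first recall their model. Put $I=(-\ell,\ell)$. The vessel is a bounded connected open set $\V\subset\R^2$ with $\V\cap\{y_2\ge0\}=I\times[0,L)$. Its boundary is $C^2$ except at $(\pm\ell,L)$; see also \eqref{wall} below. With $\V_{\mathrm{btm}}=\V\cap\{y_2\le 0\}$, the fluid occupies
\[
\Omega(t)=\V_{\mathrm{btm}}\cup\{y : y_1\in I,\ 0<y_2<\zeta(y_1,t)\}.
\]
The graph of $\zeta$ is the free surface $\Sigma(t)$, and the rest of $\p\Omega(t)$ is the wetted wall $\Sigma_s(t)$. We write $\nu$ and $\tau$ for the outer unit normal and the unit tangent, and a prime on a function of the horizontal variable for its derivative. Let
\[
\sg u=\nab u+(\nab u)^T,\qquad S(P,u)=P\,\mathrm{Id}-\mu\sg u,\qquad \mathfrak{s}(y)=\sigma y(1+y^2)^{-1/2}.
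\]
The velocity $u$, the pressure $P$ and the height $\zeta$ obey
\begin{equation}\label{euler}
\begin{cases}
\dt u+u\cdot\nab u+\diverge S(P,u)=0,\quad \diverge u=0&\text{in }\Omega(t)\\
S(P,u)\nu=(g\zeta-\mathfrak{s}(\zeta')')\nu,\quad \dt\zeta=u_2-u_1\zeta'&\text{on }\Sigma(t)\\
(S(P,u)\nu-\beta u)\cdot\tau=0,\quad u\cdot\nu=0&\text{on }\Sigma_s(t)\\
\sw(\dt\zeta)=\jg\mp\mathfrak{s}(\zeta')&\text{at }y_1=\pm\ell.
\end{cases}
\end{equation}
Here $\mu,g,\sigma,\beta>0$ and $\abs{\jg}<\sigma$. The response function $\sw$ is an increasing $C^2$ diffeomorphism of $\R$ with $\sw(0)=0$, so that $\kappa=\sw'(0)>0$.

\subsection{Equilibria}
A state of rest consists of a constant pressure $P_0$ and a height $\zeta_0$ with
\[
g\zeta_0-\mathfrak{s}(\zeta_0')'=P_0\ \text{ in }I,\qquad \mathfrak{s}(\zeta_0'(\pm\ell))=\pm\jg;
\]
see \cite{Finn,GT18} for existence. As in \cite{GT}, we fix such a $\zeta_0\in C^\infty(\bar I)$ with $\min\zeta_0>0$ and $\zeta_0(\pm\ell)<L$. We denote the corresponding domain, surface and wall by $\Omega$, $\Sigma$ and $\Sigma_s$. The domain $\Omega$ is Lipschitz and has two corners, the contact points. Their opening $\omeq\in(0,\pi)$ is given by $\cos\omeq=\jg/\sigma$.

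\subsection{Previous work}
Models that combine Navier slip with a law for the speed of the contact point were derived by Ren and E \cite{RE}; the history is reviewed in \cite{GT}. Guo and Tice proved stability for Stokes flow in \cite{GT18} and for \eqref{euler} in \cite{GT}. Solutions of \eqref{euler} were constructed by Guo, Tice, Wu, Yang and Zheng \cite{GTWYZ}, who use the a priori estimate of \cite{GT} to continue them globally.

The scheme of \cite{GT} has since been carried over to droplets by Yang \cite{Yang1,Yang2} and to three dimensions by Guo, Tice and Yang \cite{GTY}. In these extensions the highest time derivative of the surface is still controlled only in $H^{3/2-\alpha}$ with $\alpha>0$, although \cite{GTY} reaches $H^{3/2}$ for derivatives along the contact line. We know of no earlier simplification of the proof in \cite{GT}.

\subsection{Problem reformulation}
We use the coordinates of \cite{GT}. Write $\zeta=\zeta_0+\eta$ and $P=P_0+p$. Let $E$ be a linear extension operator from $I$ to $\R$ that is bounded on $W^{s,q}$ for $0\le s\le5$ and $1<q<\infty$. Let $\mathcal P$ be the Poisson extension to the lower half plane. Fix $\phi\in C^\infty(\R)$ that vanishes below $\frac14\min\zeta_0$ and is the identity above $\frac12\min\zeta_0$. Define
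\[
\theta(x,t)=\frac{\phi(x_2)}{\zeta_0(x_1)}(\mathcal PE\eta)(x_1,x_2-\zeta_0(x_1),t),\qquad \Phi=x+\theta e_2,
\]
with $\theta=0$ in $\V_{\mathrm{btm}}$. For small $\eta$ the map $\Phi$ takes $\Omega$ onto $\Omega(t)$. Set
\[
J=1+\p_2\theta,\qquad \A=(\nab\Phi)^{-T},\qquad \N_0=(-\zeta_0',1),\qquad \N=\N_0-\eta'e_1.
\]
A subscript $\A$ on an operator means that $\p_i$ is replaced by $\A_{ij}\p_j$. We abbreviate
\[
G=\dt u+(u-\dt\theta\,e_2)\cdot\nab_\A u,\qquad m=\mathfrak{s}(\zeta_0'+\eta')-\mathfrak{s}(\zeta_0').
\]
After composition with $\Phi$, the problem \eqref{euler} becomes
\begin{equation}\label{sys}
\begin{cases}
G+\diverge_\A S_\A(p,u)=0,\quad \diverge_\A u=0&\text{in }\Omega\\
S_\A(p,u)\N=(g\eta-m')\N,\quad \dt\eta=u\cdot\N&\text{on }\Sigma\\
(S_\A(p,u)\nu-\beta u)\cdot\tau=0,\quad u\cdot\nu=0&\text{on }\Sigma_s\\
\sw(\dt\eta)=\mp m&\text{at }x_1=\pm\ell.
\end{cases}
\end{equation}
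This is the system studied in \cite{GT}, with $m$ and $\sw$ left unexpanded. As there, the fluid has the same mass as the equilibrium: $\int_I\eta(\cdot,0)=0$.

\section{Main results and discussion}

\subsection{Energy and dissipation functionals and other notation}

\emph{Parameters:} Let $\epm=\min\{1,\pi/\omeq-1\}$. We fix
\begin{equation}\label{param}
0\le\alpha<\ep_-\le\ep_+<\epm,\qquad q_\pm=\frac{2}{2-\ep_\pm}\in(1,2),\qquad \varrho=\frac{\ep_--\alpha}{2}.
\end{equation}
This range contains the one in \cite{GT}, where further inequalities are imposed.

\emph{Norms:} Functions on $\Sigma$ are regarded as functions on $I$. We write $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$ and $\norm{\cdot}_*$ for the norm of $H^1(\Omega;\R^2)^*$. We also set
\begin{gather*}
[f,k]_\ell=f(\ell)k(\ell)+f(-\ell)k(-\ell),\qquad [f]_\ell^2=[f,f]_\ell,\\
\pp{u,w}=\frac\mu2\int_\Omega\sg u:\sg w+\beta\int_{\Sigma_s}u\cdot w,\\
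\ns{(u,p,\eta)}_q=\ns{u}_{W^{2,q}}+\ns{p}_{W^{1,q}}+\ns{\eta}_{W^{3-1/q,q}}.
\end{gather*}
A constant is \emph{universal} if it depends only on the fixed data above, and not on the solution or its lifespan. The symbols $\ls$ and $\asymp$ hide universal constants.

\emph{Functionals:} The energy and dissipation of \cite{GT} are
\begin{align*}
\E={}&\sum_{k=0}^2\big(\ns{\dt^ku}_{L^2}+\ns{\dt^k\eta}_{H^1}\big)+\ns{(u,p,\eta)}_{q_+}
+\ns{\dt u}_{H^{1+\ep_-/2}}+\ns{\dt p}_{L^2}+\ns{\dt\eta}_{H^{3/2+\varrho}},\\
\D={}&\sum_{k=0}^2\big(\ns{\dt^ku}_{H^1}+\ns{\dt^ku}_{L^2(\Sigma_s)}+\ns{\dt^k\eta}_{H^{3/2-\alpha}}+[\dt^{k+1}\eta]_\ell^2+[\dt^ku\cdot\N]_\ell^2\big)\\
&+\ns{(u,p,\eta)}_{q_+}+\ns{\dt(u,p,\eta)}_{q_-}+\ns{\dt^3\eta}_{H^{1/2-\alpha}}.
\end{align*}
In the brackets, time derivatives act on the values at the contact points. Since $u_1=0$ there, $[\dt^ku\cdot\N]_\ell=[\dt^{k+1}\eta]_\ell$. We will control the stronger dissipation
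\[
\D^\sharp=\ns{(u,p,\eta)}_{q_+}+\ns{\dt(u,p,\eta)}_{q_+}+\ns{\dt^2u}_{H^1}+\ns{\dt^2\eta}_{H^{3/2}}+\ns{\dt^3\eta}_{H^{1/2}}+[\dt^3\eta]_\ell^2.
\]
The embeddings \eqref{embed} show that
\begin{equation}\label{coercive}
\E+\D\ls\D^\sharp.
\end{equation}

\emph{Solutions:} In \cite{GT} solutions are taken regular enough for the system to be differentiated twice in time. We ask only that each function appearing in $\E$ be continuous in time, with values in the space in which $\E$ measures it. Finiteness of the dissipation is part of our conclusion.

\emph{The wall:} We assume that
\begin{equation}\label{wall}
\nu\in W^{2-1/q_+,q_+}(\Sigma_s),
\end{equation}
which holds, for instance, if the wall is $C^{2,1/2}$. The introduction of \cite{GT} mentions only $C^2$, but the proof there also needs \eqref{wall}. Indeed, in \cite[Corollary 4.4]{GT} the map $v\mapsto v\cdot\nu$ sends $W^{2,q_+}(\Omega)$ into $W^{2-1/q_+,q_+}(\Sigma_s)$, and for constant $v$ this is \eqref{wall}. The proof of \cite[Theorem 4.5]{GT} even treats $\nu$ as a $C^2$ function. Moreover, $\E<\infty$ forces \eqref{wall} near any point of the wall where $u\ne0$, because $\tau=\pm u/\abs{u}$ there. We use \eqref{wall} once, in \eqref{vort}, and make no claim about $C^2$ walls that violate it.

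\subsection{Main results and discussion}

\begin{thm}\label{main}
Let $\omeq\in(0,\pi)$, and let $\alpha,\ep_-,\ep_+$ satisfy \eqref{param}. There are universal constants $\delta_0\in(0,1)$ and $C,\lambda>0$ with the following property. If $0<T\le\infty$ and $(u,p,\eta)$ is a solution of \eqref{sys} on $[0,T)$ with $\sup_{0\le t<T}\E(t)\le\delta_0$, then
\[
\sup_{0\le t<T}e^{\lambda t}\E(t)+\int_0^T(\D+\D^\sharp)\,dt\le C\E(0).
\]
\end{thm}

Without the term $\D^\sharp$ this is the main result of Guo and Tice \cite[Theorem 2.1]{GT}. The extra term removes the loss of $\alpha$ derivatives and the gap between $q_-$ and $q_+$. Passing from the a priori estimate to global existence is a matter of local theory, for which \cite{GT} gives no proof and we refer to \cite{GTWYZ}.

The proof in \cite{GT} uses energy identities at three orders in time, with a corrector for the pressure at the highest one. It imports the regularity theory of the Stokes system in a cone, develops a functional calculus for the capillary operator, and spends three sections estimating nonlinear terms one at a time. We replace these steps by four observations.

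\begin{enumerate}
\item For the Piola transform $v$ of the velocity, the divergence and kinematic conditions are linear. The pressure then drops out of the energy identity, and no corrector is needed.
\item The stationary part of \eqref{sys} is a smooth map between Banach spaces whose derivative at zero is bounded below. The solution is therefore a Lipschitz function of $G$ and $\dt\eta$. This gives all the elliptic estimates without commutators, and it makes the two lower energy identities unnecessary.
\item The linear stationary estimate reduces to two Cauchy--Riemann problems. At a corner these are handled by the map $x\mapsto x^{\pi/\omeq}$ and a reflection.
\item The contact point term in the weak formulation is not bounded on $H^{1/2}(I)$, but it can be absorbed into an affine function. A sine series then gives $\dt^2\eta\in L^2H^{3/2}$. With no loss of derivatives, the nonlinear terms are controlled by the chain rule in a Banach algebra.
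\end{enumerate}

Several ingredients are borrowed. The Piola transform was used for viscous surface waves by Beale \cite{Beale}. It is applied to test functions in \cite{GT}, and it underlies the modified time derivative of \cite{GTWYZ}. From \cite{GT} we take the idea of gaining surface regularity from solenoidal test functions and a cross term in the energy. The use of a trace inequality in time, the duality bound for $\dt p$, and the form of the final integral inequality also come from there. The threshold $\epm$ is due to Orlt and S\"andig \cite{OS}. Complex variables and vorticity are classical tools for plane Stokes flow; for other $L^q$ results in a wedge with slip conditions see \cite{KSW}.

\subsection{Layout of paper}
Section \ref{sec_basic} introduces $v$ and the weak formulation. Section \ref{sec_ell} treats the stationary problem. In Section \ref{sec_nl} we derive the equation for a difference quotient of $\dt(v,\eta)$, and in Section \ref{sec_en} we prove the energy estimate for it. Section \ref{sec_ap} proves Theorem \ref{main}. The only results used without proof are the classical facts listed in Appendix \ref{app}.

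\section{Basic tools}\label{sec_basic}

From now on $(u,p,\eta)$ is a solution with $\E\le\delta_0$, and we decrease $\delta_0$ finitely many times. We write
\[
q=q_+,\qquad r=\frac{2}{1-\varrho},\qquad X=W^{1,r}(\Omega),\qquad Z=H^{1/2+\varrho}(I).
\]
Since $0<2\varrho\le\ep_+<1$, we have $2<r<\min\{4,2/(1-\ep_+)\}$.

\subsection{The Piola velocity}
Let $M=J^{-1}\nab\Phi=(J\A^T)^{-1}$ and
\begin{equation}\label{vdef}
v=M^{-1}u=u+u_1(\p_2\theta,-\p_1\theta).
\end{equation}
For a vector field $w$ put $w_n=w\cdot\N_0\vert_\Sigma$. Direct computation gives $\p_k(J\A_{jk})=0$ in $\Omega$, $J\A\N_0=\N$ on $\Sigma$, and $J\A\nu=J\nu$ on $\Sigma_s$. Hence
\begin{equation}\label{piola}
J\diverge_\A(Mw)=\diverge w,\qquad Mw\cdot\N=w_n\ \text{ on }\Sigma,\qquad JMw\cdot\nu=w\cdot\nu\ \text{ on }\Sigma_s.
\end{equation}
Taking $w=v$, and using the divergence theorem for the last identity, we get
\begin{equation}\label{linear}
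\diverge v=0,\qquad v\cdot\nu=0\ \text{ on }\Sigma_s,\qquad v_n=\dt\eta,\qquad \int_I\eta=0.
\end{equation}

\subsection{Coefficient bounds}
Let $a=\frac{d\mathfrak{s}}{dy}(\zeta_0'+\eta')$, and let $a_0>0$ be its value at $\eta=0$. Thus $\dt m=a\,\dt\eta'$.

All our coefficients depend analytically on the unknowns in the Banach algebras of \ref{A_prod}. The entries of $\A$ and $M$ are polynomials in $\nab\theta$ and $1/J$. By the Neumann series they are analytic functions of $\nab\theta$ near zero in $X$ and in $W^{2,q}(\Omega)$. Next, $\mathfrak s$ is holomorphic in a strip around $\R$, so $m$ and $a$ are power series in $\eta'$ whose $k$th coefficients have $C^2(\bar I)$ norm at most $C^{k+1}$. They are therefore analytic functions of $\eta'$ near zero in $Z$ and in $W^{2-1/q,q}(I)$.

We collect the unknowns in the vectors $y=(v,\nab\theta)$ and $Y=(y,\dt\theta)$.

\begin{lem}\label{bounds}
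As functions of time, $Y\in C^1(X)$, $y\in C^2(L^2)$, $G\in C^1(L^2)$, and $a\in C^1(Z)\cap C^2(L^2)$. Moreover,
\begin{gather}
\norm{Y}_X+\norm{\dt Y}_X+\norm{\dt^2y}_{L^2}+\norm{v}_{W^{2,q}}\ls\sqrt\E,\label{b1}\\
\norm{a-a_0}_Z+\norm{\dt a}_Z+\norm{\dt^2a}_{L^2}\ls\sqrt\E,\label{b2}\\
\norm{G-\dt u}_{L^2}+\norm{\dt G-\dt^2u}_{L^2}+\norm{\dt u-\dt v}_{H^1}+\norm{\dt^2u-\dt^2v}_{L^2}\ls\E,\label{b3}\\
\norm{\dt^2u}_{H^1}\ls\norm{\dt^2v}_{H^1}+\norm{\dt^2\eta}_{H^{3/2}}+\E.\label{b4}
\end{gather}
\end{lem}
\begin{proof}
By \ref{A_emb} and \ref{A_poi}, $\sqrt\E$ controls $\theta$ in $W^{3,q}$, $\dt\theta$ in $H^{2+\varrho}$, and $\dt^2\theta$ in $H^{3/2}\subset X$. It also controls $u$ and $\dt u$ in $H^{1+\varrho}\subset X$. With \eqref{vdef} this gives \eqref{b1}. Since $\sqrt\E$ controls $\eta'$ and $\dt\eta'$ in $Z$ and $\dt^2\eta'$ in $L^2$, the chain rule gives \eqref{b2}.

The difference $u-v=(M-\mathrm{Id})v$ is a smooth function of $y$ vanishing to second order at $0$. Also $G-\dt u=c(Y)\nab Y$ with $c$ smooth and $c(0)=0$. Differentiate these in time. In each resulting product, place $\dt^2y$, $\nab Y$ or $\nab\dt Y$ in $L^2$ and all other factors in $X$. This gives \eqref{b3}. For \eqref{b4} place $\dt^2y$ in $H^1$ instead, and use $\norm{\dt^2\nab\theta}_{H^1}\ls\norm{\dt^2\eta}_{H^{3/2}}$.
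\end{proof}

\subsection{Weak formulation}
Our test functions belong to the fixed space
\[
\W=\{w\in H^1(\Omega;\R^2): w\cdot\nu=0\text{ on }\Sigma_s,\ w_n\in H^1(I)\}.
\]
Since $u=Mv$, we may write
\[
(\nab\Phi)^T\dt u=\Lambda\dt y=B\dt v+B_1\dt\nab\theta,
\]
where $\Lambda=(B,B_1)$ is a smooth function of $y$. The matrix $B=JM^TM$ is symmetric, and at $y=0$ we have $B=\mathrm{Id}$ and $B_1=0$. By \eqref{b1},
\begin{equation}\label{b5}
\norm{B-\mathrm{Id}}_{L^\infty}+\norm{B_1}_{L^\infty}+\norm{\dt\Lambda}_{L^\infty}+\norm{\dt^2\Lambda}_{L^2}\ls\sqrt\E.
\end{equation}
The next lemma gathers the remaining bulk nonlinearities into one map.

\begin{lem}\label{weak}
There is a smooth map $F$ from a ball around $0$ in $X$ into $(H^1)^*$, with bounded second derivative and with
\begin{equation}\label{tame}
\norm{dF(Y)\dot Y}_*\ls\norm{Y}_X\norm{\dot Y}_{H^1},
\end{equation}
such that for all $w\in\W$
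\begin{equation}\label{weakform}
(\Lambda\dt y,w)+\pp{v,w}+\br{F(Y),w}+\int_I(g\eta w_n+mw_n')+[\sw(\dt\eta),w_n]_\ell=(p,\diverge w).
\end{equation}
\end{lem}
\begin{proof}
Multiply the first equation of \eqref{sys} by $JMw$ and integrate by parts. This is legitimate because the stress lies in $W^{1,q}\subset L^2$ and $Mw\in H^1$. By \eqref{piola} and the contact point law, the contribution of $\Sigma$ is
\[
\int_I(g\eta-m')w_n=\int_I(g\eta w_n+mw_n')+[\sw(\dt\eta),w_n]_\ell.
\]
We obtain \eqref{weakform} with
\begin{multline*}
\br{F(Y),w}=\int_\Omega J\big((u-\dt\theta e_2)\cdot\nab_\A u\big)\cdot Mw\\
+\frac\mu2\int_\Omega\big(J\sg_\A u:\sg_\A(Mw)-\sg v:\sg w\big)+\beta\int_{\Sigma_s}(B-\mathrm{Id})v\cdot w,\qquad u=Mv.
\end{multline*}
In components this is a finite sum of terms of the forms
\[
\int_\Omega c(Y)\,\p Y\,\p w,\qquad\int_\Omega c(Y)\,\p Y\,w,\qquad\int_\Omega\tilde c(Y)\,\p Y\,\p Y\,w,\qquad\int_{\Sigma_s}c(Y)\,Yw,
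\]
where $c$ and $\tilde c$ are polynomials in $Y$ and $1/J$, and $c(0)=0$.

Let $1/r+1/\tilde r=1/2$, so that $H^1(\Omega)\subset L^{\tilde r}$. By H\"older's inequality and the trace theorem, each term is a bounded multilinear form in $w\in H^1$ and in elements of $X$ that depend analytically on $Y$. Thus $F$ is smooth, with bounded derivatives on a small ball.

In $dF(Y)\dot Y$, each term contains exactly one factor $\dot Y$ or $\p\dot Y$, and at least one factor $c(Y)$, $Y$ or $\p Y$. In the bulk terms, place $\dot Y,w$ in $L^{\tilde r}$, place $\p\dot Y,\p w$ in $L^2$, and place $\p Y$ in $L^r$. The other factors are bounded, and in every term the reciprocal exponents add up to at most $1$. In the boundary term use the trace theorem. This proves \eqref{tame}.
\end{proof}

\section{Elliptic theory for the stationary problem}\label{sec_ell}

In this section we identify $\R^2$ with $\C$, so that $\tau=i\nu$. We write $\p=\frac12(\p_1-i\p_2)$ and $\db=\frac12(\p_1+i\p_2)$. On $\p\Omega$ we use the piecewise norm
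\[
\norm{f}_{\p\Omega}=\norm{f}_{W^{1-1/q,q}(\Sigma)}+\norm{f}_{W^{1-1/q,q}(\Sigma_s)}.
\]

\subsection{Analysis in cones}
Let $K_\omega=\{x\in\C:0<\arg x<\omega\}$. The following lemma is where the restriction $\ep_+<\epm$ enters.

\begin{lem}\label{cone}
Suppose that $\omega=\omeq$ and $j\in\{0,1\}$, or that $\omega=\pi$ and $j=0$. If $f\in W^{1,q}(K_\omega;\C)$ has bounded support and $\im(x^{2j}f)=0$ on $\p K_\omega$, then $\norm{\nab f}_{L^q}\ls\norm{\db f}_{L^q}$.
\end{lem}
\begin{proof}
Since $q<2$, Hardy's inequality \eqref{hardy} gives $f/\abs{x}\in L^q$. Using radial cutoffs we may therefore assume that $f$ vanishes near $0$.

Put $\varkappa=\pi/\omega\ge1$, and define $\tilde f$ on the upper half plane by $\tilde f(x^\varkappa)=x^{2j}f(x)$. This function is real on the real axis. Schwarz reflection extends it to an element of $W^{1,q}(\C)$, compactly supported in $\C\setminus\{0\}$, for which $\vert\db\tilde f\vert$ is symmetric about that axis. Define $b\le0$ by
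\[
\varkappa b=-2jq-(2-q)(\varkappa-1).
\]
The inequality $b>-2$ is equivalent to $\varkappa>2j-1+\ep_+$. This is clear if $j=0$, and it follows from $\ep_+<\epm$ if $j=1$. Hence \eqref{stein} applies to $\tilde f$.

The exponent $b$ was chosen so that, under the substitution $y=x^\varkappa$,
\[
\vert\nab\tilde f\vert^q\abs{y}^b\,dy=\varkappa^{2-q}\abs{x}^{-2jq}\vert\nab(x^{2j}f)\vert^q\,dx,
\]
and likewise with $\db$ in place of $\nab$. As $x^{2j}$ is holomorphic, we conclude that
\[
\norm{x^{-2j}\nab(x^{2j}f)}_{L^q}\ls\norm{\db f}_{L^q}.
\]
Finally, apply \eqref{hardy} to $x^{2j}f$ on each ray, with weight exponent $1-2jq\neq q-1$. It bounds $\norm{f/\abs{x}}_{L^q}$ by the left side, and the lemma follows from the product rule.
\end{proof}

\subsection{The Cauchy--Riemann problem in $\Omega$}
We transfer the estimate to $\Omega$ by freezing coefficients.

\begin{lem}\label{CR}
For $j\in\{0,1\}$ and $f\in W^{1,q}(\Omega;\C)$,
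\[
\norm{f}_{W^{1,q}}\ls\norm{\db f}_{L^q}+\norm{\im(\tau^{2j}f)}_{\p\Omega}+\norm{f}_{L^q}.
\]
\end{lem}
\begin{proof}
The tangent $\tau$ is piecewise $C^1$. By \ref{A_glue}, the function $i\bar\tau^{2j}\im(\tau^{2j}f)$ is the trace of a function whose $W^{1,q}$ norm is $\ls\norm{\im(\tau^{2j}f)}_{\p\Omega}$. Subtracting it, we may assume that $\im(\tau^{2j}f)=0$ on $\p\Omega$. By a partition of unity, and \eqref{stein} with $b=0$ in the interior, we may also assume that $f$ is supported in a small disc around a point $x_0\in\p\Omega$.

Let $(\omega,j')=(\omeq,j)$ if $x_0$ is a contact point, and $(\omega,j')=(\pi,0)$ otherwise. Near $x_0$ there is a $C^1$ diffeomorphism $\Psi$ that takes $\Omega$ to $K_\omega$, with $\Psi(x_0)=0$ and with $\nab\Psi(x_0)$ a rotation. At a contact point, one shears $\Sigma$ vertically onto its tangent line and then applies a rigid motion.

On the two boundary arcs issuing from $x_0$, the function $\Psi/\abs{\Psi}$ is constant. Thus $c=\tau^{2j}(\Psi/\abs{\Psi})^{-2j'}$ is unimodular and $C^1$ on each arc. Its two limits at $x_0$ agree, because $\nab\Psi(x_0)$ is a rotation. So $c$ has a Lipschitz extension with $\abs{c}\ge\frac12$ near $x_0$. Lemma \ref{cone}, with $j'$ in place of $j$, applies to $(cf)\circ\Psi^{-1}$ and gives
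\[
\norm{\nab f}_{L^q}\ls\norm{\db f}_{L^q}+\norm{f}_{L^q}+\sup_{\operatorname{supp}f}\abs{\nab\Psi-\nab\Psi(x_0)}\,\norm{\nab f}_{L^q}.
\]
If the disc is small, the last term can be absorbed.
\end{proof}

\subsection{The linear stationary problem}
Let $\X$ be the reflexive Banach space of triples $U=(v,p,\eta)$ with $\norm{U}_q<\infty$ such that $\diverge v=0$, $v\cdot\nu=0$ on $\Sigma_s$, and $\int_I\eta=0$. Let
\[
\Y=L^q(\Omega)^2\times W^{2-1/q,q}(I)\times W^{1-1/q,q}(I)^2\times W^{1-1/q,q}(\Sigma_s)\times\R^2,
\]
and define $\mathcal L:\X\to\Y$ by
\[
\mathcal LU=\Big(\nab p-\mu\Delta v,\ \ v_n,\ \ S(p,v)\N_0-(g\eta-(a_0\eta')')\N_0,\ \ (S(p,v)\nu-\beta v)\cdot\tau,\ \ (a_0\eta')(\pm\ell)\Big).
\]

\begin{thm}\label{linell}
For all $U\in\X$ we have $\norm{U}_q\ls\norm{\mathcal LU}_\Y$.
\end{thm}
\begin{proof}
\emph{Step 1 - An estimate with lower order terms:} Let
\[
R=\norm{\mathcal LU}_\Y+\norm{v}_X+\norm{p}_{L^q}+\norm{\eta}_{W^{1,q}}.
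\]
Introduce the vorticity $\varpi=\p_1v_2-\p_2v_1$ and the functions
\[
f_0=p-i\mu\varpi,\qquad f_1=(\p_1v_1-\p_2v_2)-i(\p_1v_2+\p_2v_1).
\]
Since $\diverge v=0$, we have in $\Omega$
\[
2\db f_0=\nab p-\mu\Delta v,\qquad \db f_1=-i\p\varpi,
\]
and on $\p\Omega$
\[
\im(\tau^2f_1)=\sg v\,\nu\cdot\tau,\qquad \varpi=\sg v\,\nu\cdot\tau-2\p_\tau(v\cdot\nu)+2v\cdot\p_\tau\nu.
\]
The tangential part of the third component of $\mathcal LU$, together with the fourth component, gives $\norm{\sg v\,\nu\cdot\tau}_{\p\Omega}\ls R$. The second component gives $\norm{\p_\tau(v\cdot\nu)}_{\p\Omega}\ls R$. By \eqref{wall},
\begin{equation}\label{vort}
\norm{v\cdot\p_\tau\nu}_{\p\Omega}\ls\norm{v}_{L^\infty}\norm{\p_\tau\nu}_{\p\Omega}+\norm{v}_{\p\Omega}\norm{\p_\tau\nu}_{L^\infty}\ls\norm{v}_X.
\end{equation}
Hence $\norm{\varpi}_{\p\Omega}\ls R$. Lemma \ref{CR} with $j=0$ now gives $\norm{f_0}_{W^{1,q}}\ls R$. This controls $\db f_1$, so the lemma with $j=1$ gives $\norm{f_1}_{W^{1,q}}\ls R$.

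The functions $f_0$ and $f_1$ determine $p$ and $\nab v$ linearly, so $\norm{v}_{W^{2,q}}+\norm{p}_{W^{1,q}}\ls R$. The normal part of the third component of $\mathcal LU$ then bounds $(a_0\eta')'$ in $W^{1-1/q,q}(I)$. Altogether, $\norm{U}_q\ls R$.

\emph{Step 2 - Removing the lower order terms:} The last three norms in $R$ are compact relative to $\norm{\cdot}_q$. If the theorem failed, there would be unit vectors $U_k\in\X$ with $\mathcal LU_k\to0$. By Step 1 a subsequence would converge to a unit vector $U$ with $\mathcal LU=0$.

For such a $U$, multiply the first equation by $v$ and integrate by parts. Since $v_n=0$ we get $\pp{v,v}=0$, and so $v=0$ by \eqref{korn}. Then $p$ is constant, $g\eta-(a_0\eta')'=p$, and $\eta'(\pm\ell)=0$. Multiplying by $\eta$, which has mean zero, gives $\int_I(g\eta^2+a_0\abs{\eta'}^2)=0$. Thus $U=0$, a contradiction.
\end{proof}

\subsection{The nonlinear stationary problem}
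For small $U=(v,p,\eta)\in\X$ put $u=Mv$ and
\[
\mathcal T(U)=\Big(\diverge_\A S_\A(p,u),\ \ v_n,\ \ S_\A(p,u)\N-(g\eta-m')\N,\ \ (S_\A(p,u)\nu-\beta u)\cdot\tau,\ \ m(\pm\ell)\Big),
\]
where $M$, $\A$, $\N$ and $m$ are built from $\eta$. The next result supplies every elliptic estimate we need.

\begin{thm}\label{lip}
We have $\mathcal T(0)=0$, and for all $U_1,U_2$ in a universal ball around $0$ in $\X$,
\[
\norm{U_1-U_2}_q\ls\norm{\mathcal T(U_1)-\mathcal T(U_2)}_\Y.
\]
\end{thm}
\begin{proof}
By \ref{A_poi} and Section \ref{sec_basic}, the maps $U\mapsto(u,\A)\in W^{2,q}(\Omega)$ and $U\mapsto(m,\N)\in W^{2-1/q,q}(I)$ are analytic near $0$. By \ref{A_prod}, so is $U\mapsto S_\A(p,u)\in W^{1,q}(\Omega)$, and hence so is $\mathcal T$. Clearly $\mathcal T(0)=0$ and $d\mathcal T(0)=\mathcal L$. The mean value inequality gives
\[
\norm{\mathcal T(U_1)-\mathcal T(U_2)-\mathcal L(U_1-U_2)}_\Y\ls(\norm{U_1}_q+\norm{U_2}_q)\norm{U_1-U_2}_q,
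\]
and Theorem \ref{linell} completes the proof.
\end{proof}

\section{Nonlinear estimates}\label{sec_nl}

We replace the second time derivative of the equations by a difference quotient, so that no further regularity is required. For $h>0$ and $0\le t<T-h$, write $f^h(t)=f(t+h)$ and $D_hf=(f^h-f)/h$. We use two elementary facts: $D_h(fk)=fD_hk+(D_hf)k^h$, and $\norm{D_hf(t)}\le\max_{[t,t+h]}\norm{\dt f}$ in any norm. Set
\[
z=D_h\dt v,\qquad \xi=D_h\dt\eta,\qquad \Eb(t)=\max_{[t,t+h]}\E,
\]
and
\[
\E_h=\ns{z}_{L^2}+\ns{\xi}_{H^1},\qquad \D_h=\ns{z}_{H^1}+\ns{\xi}_{H^{3/2}}+[\dt\xi]_\ell^2,\qquad \rho=\sqrt{\Eb\D_h}+\Eb.
\]
All constants below are independent of $h$. By Lemma \ref{bounds}, we have $z\in C(H^1)\cap C^1(L^2)$, $\xi\in C(H^{3/2})\cap C^1(H^1)$, and $\E_h\ls\Eb$. By \eqref{linear}, $z$ is a divergence-free element of $\W$, and
\begin{equation}\label{kin}
z_n=\dt\xi,\qquad \int_I\xi=0,\qquad \norm{\dt\xi}_{H^{1/2}}\ls\norm{z}_{H^1}.
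\end{equation}

\begin{prop}\label{diffeq}
For every divergence-free $w\in\W$,
\begin{equation}\label{zeq}
(B\dt z,w)+\pp{z,w}+\int_I\big(g\xi w_n+(a\xi'+e)w_n'\big)+[\kappa\dt\xi+k,w_n]_\ell+\br{f,w}=0,
\end{equation}
where $e\in C^1(L^2)$ and
\begin{equation}\label{errors}
\norm{e}_{H^{1/2}}+\norm{\dt e}_{L^2}\ls\Eb,\qquad [k]_\ell+\norm{f}_*\ls\rho.
\end{equation}
\end{prop}
\begin{proof}
For fixed $w$, every term of \eqref{weakform} is $C^1$ in time, and the pressure term vanishes. Applying $D_h\dt$ gives \eqref{zeq} with
\begin{align*}
e&=(D_ha)(\dt\eta')^h,\\
k&=(\sw'(\dt\eta)-\kappa)\dt\xi+D_h(\sw'(\dt\eta))(\dt^2\eta)^h,\\
f&=B_1D_h\dt^2\nab\theta+dF(Y)D_h\dt Y\\
&\quad+(D_h\Lambda)(\dt^2y)^h+D_h(\dt\Lambda\,\dt y)+D_h(dF(Y))(\dt Y)^h.
\end{align*}

Since $Z$ is an algebra, \eqref{b2} gives $\norm{e}_Z\ls\Eb$. Each of the two terms of $\dt e$ has one factor in $L^2$ and one in $Z\subset L^\infty$, both of size $\sqrt{\Eb}$. This proves the bound for $e$. The bound for $k$ holds because $\sw\in C^2$ and $[\dt\eta]_\ell+[\dt^2\eta]_\ell\ls\sqrt\E$.

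The last three terms of $f$ are $\ls\Eb$ in $(H^1)^*$, by \eqref{b1}, \eqref{b5} and the boundedness of $d^2F$. For the first two, \ref{A_poi} and \eqref{kin} give
\[
\norm{D_h\dt^2\theta}_{H^1}\ls\norm{\dt\xi}_{H^{1/2}}\ls\norm{z}_{H^1},\qquad \norm{D_h\dt\nab\theta}_{H^1}\ls\norm{\xi}_{H^{3/2}}.
\]
In particular $\norm{D_h\dt Y}_{H^1}\ls\sqrt{\D_h}$. By \eqref{b5} and \eqref{tame}, these two terms are $\ls\sqrt{\E\D_h}$.
\end{proof}

\section{Enhancement and energy estimates}\label{sec_en}

\subsection{Prerequisites}
The next lemma recovers a function on $I$ from its action on solenoidal test fields. We regard $L^2(\Omega;\R^2)$ as a subspace of $(H^1)^*$. We fix a smooth function $\chi=\chi(x_2)$ that vanishes below $\frac14\min\zeta_0$ and equals $1$ above $\frac12\min\zeta_0$.

\begin{lem}\label{sine}
There is a linear map $\mathcal S$, bounded from $(H^1)^*$ to $H^{1/2}(I)$ and from $L^2(\Omega;\R^2)$ to $H^{3/2}(I)$, with the following property. If $\varphi\in L^2(I)$ and $H\in(H^1)^*$ satisfy
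\[
\int_I\varphi w_n'+\br{H,w}=0\quad\text{for all divergence-free }w\in\W,
\]
then $\varphi=\mathcal SH$.
\end{lem}
\begin{proof}
For $j\ge1$ let $\lambda_j=j\pi/(2\ell)$ and $s_j(x_1)=\ell^{-1/2}\sin\lambda_j(x_1+\ell)$. The $s_j$ form an orthonormal basis of $L^2(I)$. Define
\[
\psi^j=\lambda_j^{-1}\chi(x_2)s_j(x_1)e^{\lambda_j(x_2-\zeta_0(x_1))},\qquad w^j=(-\p_2\psi^j,\p_1\psi^j),
\]
both extended by zero to $\V_{\mathrm{btm}}$. Since $\psi^j=0$ on $\Sigma_s$, the field $w^j$ is a divergence-free element of $\W$. Also $w^j_n=\lambda_j^{-1}s_j'$, so $(w^j_n)'=-\lambda_js_j$. The hypothesis thus says that $\lambda_j\int_I\varphi s_j=\br{H,w^j}$, and we set
\[
\mathcal SH=\sum_j\lambda_j^{-1}\br{H,w^j}s_j.
\]

In the variables $(x_1,x_2-\zeta_0(x_1))$, the orthogonality of sines and of cosines gives, for finite sums,
\[
\Big\Vert\sum b_jw^j\Big\Vert_{L^2}^2\ls\sum\lambda_j^{-1}b_j^2,\qquad \Big\Vert\sum b_jw^j\Big\Vert_{H^1}^2\ls\sum\lambda_jb_j^2.
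\]
By duality,
\[
\sum\lambda_j\br{H,w^j}^2\ls\ns{H}_{L^2},\qquad \sum\lambda_j^{-1}\br{H,w^j}^2\ls\ns{H}_*.
\]
A sine series is the restriction of a periodic function, so $\ns{\sum b_js_j}_{H^s(I)}\ls\sum\lambda_j^{2s}b_j^2$ for $s\ge0$. Taking $s=3/2$ and $s=1/2$ gives the two bounds.
\end{proof}

\subsection{Dissipative enhancement for the surface}
Put $\bbr{\varphi,\psi}=(E\varphi,E\psi)_{H^{3/2}(\R)}$. Then $\bbr{\varphi,\varphi}\asymp\ns{\varphi}_{H^{3/2}}$, and Plancherel's theorem gives
\begin{equation}\label{shift}
\abs{\bbr{\varphi,\psi}}\ls\norm{\varphi}_{H^{5/2}}\norm{\psi}_{H^{1/2}}.
\end{equation}
We can now estimate $\xi$ in $H^{3/2}$ with no loss.

\begin{prop}\label{enhance}
There is a $C^1$ function $\mathcal I(t)$ such that $\abs{\mathcal I}\ls\E_h$ and
\[
\tfrac12\bbr{\xi,\xi}-\frac{d}{dt}\mathcal I\ls\ns{z}_{H^1}+[\dt\xi]_\ell^2+\rho^2.
\]
\end{prop}
\begin{proof}
Let $\Xi(x_1)=\int_{-\ell}^{x_1}\xi$, which vanishes at both endpoints by \eqref{kin}. Let $b$ be the affine function on $I$ with $b(\pm\ell)=\pm(\kappa\dt\xi+k)(\pm\ell)$. If $w\in\W$ is divergence-free then $\int_Iw_n=0$, and integration by parts gives
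\[
\int_I\xi w_n=-\int_I\Xi w_n',\qquad [\kappa\dt\xi+k,w_n]_\ell=\int_Ibw_n'.
\]
Hence \eqref{zeq} can be written as
\[
\int_I(a\xi'+e-g\Xi+b)w_n'+\br{\dt(Bz)+H,w}=0,\qquad H=\pp{z,\cdot}+f-(\dt B)z.
\]
By Lemma \ref{sine},
\[
a_0\Xi''-g\Xi=\dt\mathcal S(Bz)+\mathcal SH-b-e-(a-a_0)\xi'.
\]

Since $a_0$ is smooth and positive and $g>0$, the Dirichlet problem for $a_0\p_1^2-g$ on $I$ is uniquely solvable and gains two derivatives. Let $\mathcal Q:H^s(I)\to H^{s+1}(I)$, $s\ge0$, send the right side to the derivative of the solution. Then
\[
\xi=\dt\Gamma+R,\qquad \Gamma=\mathcal Q\mathcal S(Bz),\qquad R=\mathcal Q\big(\mathcal SH-b-e-(a-a_0)\xi'\big).
\]
Here $\Gamma\in C^1(H^{5/2})$. By Lemma \ref{sine}, \eqref{errors}, \eqref{b2} and \eqref{b5},
\[
\norm{\Gamma}_{H^{5/2}}\ls\norm{z}_{L^2},\qquad \norm{R}_{H^{3/2}}\ls\norm{z}_{H^1}+[\dt\xi]_\ell+\rho.
\]
Set $\mathcal I=\bbr{\Gamma,\xi}$, so that $\abs{\mathcal I}\ls\E_h$ by \eqref{shift}. Using \eqref{shift} and \eqref{kin} we find
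\[
\bbr{\xi,\xi}-\frac{d}{dt}\mathcal I=\bbr{R,\xi}-\bbr{\Gamma,\dt\xi}\ls\norm{R}_{H^{3/2}}\norm{\xi}_{H^{3/2}}+\ns{z}_{H^1}.
\]
Cauchy's inequality finishes the proof.
\end{proof}

\subsection{The energy-dissipation estimate}
We combine this with the one energy identity of the paper. Let
\[
\D_{\mathrm{top}}=\ns{\dt^2v}_{H^1}+\ns{\dt^2\eta}_{H^{3/2}}+[\dt^3\eta]_\ell^2.
\]

\begin{thm}\label{top}
For $0\le t_1\le t_2<T$,
\[
\ns{\dt^2v(t_2)}_{L^2}+\ns{\dt^2\eta(t_2)}_{H^1}+\int_{t_1}^{t_2}\D_{\mathrm{top}}\ls\E(t_1)+\E(t_2)^2+\int_{t_1}^{t_2}\E^2.
\]
\end{thm}
\begin{proof}
Take $w=z$ in \eqref{zeq} and recall that $z_n=\dt\xi$. With
\[
\mathcal F=\frac12(Bz,z)+\int_I\Big(\frac g2\xi^2+\frac a2\abs{\xi'}^2+e\xi'\Big),
\]
we obtain
\[
\frac{d}{dt}\mathcal F+\pp{z,z}+\kappa[\dt\xi]_\ell^2
=\frac12((\dt B)z,z)+\int_I\Big(\frac{\dt a}{2}\abs{\xi'}^2+\dt e\,\xi'\Big)-\br{f,z}-[k,\dt\xi]_\ell.
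\]
By \eqref{b2}, \eqref{b5} and \eqref{errors}, the right side is $\ls\rho\sqrt{\D_h}$.

Add a small universal multiple $c$ of the inequality in Proposition \ref{enhance}, and use \eqref{korn}. For a universal $c_1>0$ this gives
\[
\frac{d}{dt}(\mathcal F-c\mathcal I)+2c_1\D_h\ls\rho\sqrt{\D_h}+\rho^2\ls\sqrt{\delta_0}\,\D_h+\Eb\sqrt{\D_h}+\Eb^2.
\]
For small $\delta_0$ it follows that
\[
\frac{d}{dt}(\mathcal F-c\mathcal I)+c_1\D_h\ls\Eb^2.
\]
If $c$ and $\delta_0$ are small, then \eqref{b2}, \eqref{b5} and \eqref{errors} also give $c_2\E_h-C\Eb^2\le\mathcal F-c\mathcal I\le C\Eb$ with universal $c_2,C>0$. Integrating in time,
\[
\E_h(t_2)+\int_{t_1}^{t_2}\D_h\ls\Eb(t_1)+\Eb(t_2)^2+\int_{t_1}^{t_2}\Eb^2.
\]

Now let $h\to0$. Uniformly on $[t_1,t_2]$ we have $\Eb\to\E$, $z\to\dt^2v$ in $L^2$, and $\xi\to\dt^2\eta$ in $H^1$. Weak compactness and lower semicontinuity show that $\D_{\mathrm{top}}$ is integrable and obeys the stated bound.
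\end{proof}

\section{A priori estimates}\label{sec_ap}

It remains to recover the rest of $\D^\sharp$ and $\E$ from the quantities in Theorem \ref{top}.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $0\le t_1\le t_2<T$. Time integrals are taken over $(t_1,t_2)$.

\emph{Step 1 - The dissipation:} By \eqref{linear} and \eqref{b1}, the triple $U=(v,p,\eta)$ lies in a small ball of $\X$. The system \eqref{sys} says that
\[
\mathcal T(U)=\big(-G,\ \dt\eta,\ 0,\ 0,\ \mp\sw(\dt\eta(\pm\ell))\big).
\]
Apply Theorem \ref{lip} to the pairs $(U,0)$ and $(U^h,U)$. By \eqref{embed} and \eqref{b3},
\begin{align}
\norm{U}_q&\ls\norm{\dt u}_{L^2}+\norm{\dt\eta}_{H^{3/2}}+\E,\label{ell0}\\
\norm{D_hU}_q&\ls\norm{D_hG}_{L^2}+\norm{D_h\dt\eta}_{H^{3/2}}.\label{ell1}
\end{align}
By Theorem \ref{top}, the right side of \eqref{ell1} stays bounded in $L^2(t_1,t_2)$ as $h\to0$. Since $\X$ is reflexive, $\dt U\in L^2(t_1,t_2;\X)$, and \eqref{b3} gives
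\[
\int\ns{\dt U}_q\ls\int\big(\ns{\dt G}_{L^2}+\ns{\dt^2\eta}_{H^{3/2}}\big)\ls\int(\D_{\mathrm{top}}+\E^2).
\]

The triple $(u,p,\eta)$ is a smooth function of $U$ in the norm $\norm{\cdot}_q$, and it vanishes at $U=0$. So \eqref{ell0} and the last bound hold for $(u,p,\eta)$ as well. In particular, $\norm{(u,p,\eta)}_q\ls\norm{\dt(u,p,\eta)}_q+\E$. The term $\ns{\dt^2u}_{H^1}$ is handled by \eqref{b4}. Finally, $\dt^3\eta=(\dt^2v)_n$ gives $\norm{\dt^3\eta}_{H^{1/2}}\ls\norm{\dt^2v}_{H^1}$. Therefore
\[
\int\D^\sharp\ls\int(\D_{\mathrm{top}}+\E^2)<\infty.
\]
Combine this with Theorem \ref{top} and \eqref{b3}. By \eqref{coercive} we have $\E^2\ls\delta_0\D^\sharp$, so $\int\E^2$ can be absorbed, and
\begin{equation}\label{s1}
\ns{\dt^2u(t_2)}_{L^2}+\ns{\dt^2\eta(t_2)}_{H^1}+\int\D^\sharp\ls\E(t_1)+\E(t_2)^2.
\end{equation}

\emph{Step 2 - The energy, except for $\dt p$:} By \eqref{embed}, $\D^\sharp$ controls $\dt u$ in $H^{1+\ep_-}$ and $\dt^2u$ in $H^1$. It also controls $\dt\eta$ in $H^{3/2+2\varrho}$ and $\dt^2\eta$ in $H^{3/2}$. The trace inequality \eqref{timetrace} yields
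\begin{equation}\label{s2}
\ns{\dt u(t_2)}_{H^{1+\ep_-/2}}+\ns{\dt\eta(t_2)}_{H^{3/2+\varrho}}\ls\E(t_1)+\int\D^\sharp.
\end{equation}
Now \eqref{ell0}, \eqref{s1} and \eqref{s2} bound every term of $\E(t_2)$ other than $\ns{\dt p}_{L^2}$ by a multiple of $\E(t_1)+\E(t_2)^2$.

\emph{Step 3 - The pressure:} At time $t_2$ put $c=\frac1{2\ell}\int_\Omega\dt p$. Since $\int_\Omega\diverge(\chi e_2)=2\ell$, by \ref{A_korn} there is $w_0\in H^1_0$ such that $w=c\chi e_2+w_0$ satisfies
\[
\diverge w=\dt p,\qquad \norm{w}_{H^1}+\abs{c}\ls\norm{\dt p}_{L^2}.
\]
This field lies in $\W$, and $w_n=c$ is constant. The integral over $I$ in \eqref{weakform} therefore vanishes at all times. Differentiating \eqref{weakform} with $w$ held fixed, we get at time $t_2$
\[
\ns{\dt p}_{L^2}=\big(\dt((\nab\Phi)^T\dt u),w\big)+\pp{\dt v,w}+\br{dF(Y)\dt Y,w}+[\sw'(\dt\eta)\dt^2\eta,c]_\ell.
\]
By \eqref{b1}, \eqref{b3} and \eqref{tame},
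\[
\norm{\dt p}_{L^2}\ls\norm{\dt^2u}_{L^2}+\norm{\dt u}_{H^1}+\norm{\dt^2\eta}_{H^1}+\E.
\]
The norms on the right were estimated in Steps 1 and 2.

\emph{Step 4 - Conclusion:} We have shown that $\E(t_2)+\int\D^\sharp\ls\E(t_1)+\E(t_2)^2$. For small $\delta_0$ this becomes
\begin{equation}\label{final}
\E(t_2)+\int_{t_1}^{t_2}\D^\sharp\ls\E(t_1)\qquad\text{for all }0\le t_1\le t_2<T.
\end{equation}
In particular $\E(t_2)\ls\E(t)$ for $t\in[t_1,t_2]$. Integrating in $t$ and using \eqref{coercive} and \eqref{final},
\[
(t_2-t_1)\E(t_2)\ls\int_{t_1}^{t_2}\E\ls\E(t_1).
\]
Hence there is a universal $t_*>0$ such that $\E(t+t_*)\le\frac12\E(t)$ whenever $t+t_*<T$. Together with \eqref{final}, this gives $\E(t)\ls2^{-t/t_*}\E(0)$ on $[0,T)$. The bound on $\int_0^T(\D+\D^\sharp)$ follows from \eqref{coercive} and from \eqref{final} with $t_1=0$ and $t_2\to T$.
\end{proof}

\appendix

\section{Classical analysis tools}\label{app}

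We list the standard results used above. The exponent $q$ and the spaces $X,Z$ are those of Section \ref{sec_basic}.

\subsection{Embeddings}\label{A_emb}
We use the Sobolev, Rellich and trace theorems on Lipschitz domains \cite{Grisvard,Triebel}. In particular, $H^{1+s}(\Omega)\subset W^{1,2/(1-s)}(\Omega)$ for $0<s<1$, and
\begin{equation}\label{embed}
W^{2,q}(\Omega)\subset H^{1+\ep_+}(\Omega),\qquad W^{3-1/q,q}(I)\subset H^{3/2+\ep_+}(I),\qquad H^{3/2}(I)\subset W^{2-1/q,q}(I).
\end{equation}
The norm $\norm{\cdot}_{q_+}$ dominates $\norm{\cdot}_{q_-}$, and $W^{2,q}(\Omega)$ embeds compactly in $X$.

\subsection{Products}\label{A_prod}
The spaces $X$, $Z$, $W^{2,q}(\Omega)$ and $W^{2-1/q,q}(I)$ are Banach algebras of bounded functions. They act boundedly by multiplication on $H^1(\Omega)$, $H^{1/2}(I)$, $W^{1,q}(\Omega)$ and $W^{1-1/q,q}(I)$, respectively; see \cite[Chapter 4]{RS}.

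\subsection{Poisson extension}\label{A_poi}
On a strip of finite depth, $\mathcal P$ is bounded from $H^{s-1/2}(\R)$ to $H^s$ for $s\ge1$, and from $W^{3-1/q,q}(\R)$ to $W^{3,q}$; see \cite[Chapter V]{Stein70}. As $\phi$ and $\zeta_0$ are smooth, the linear map $\eta\mapsto\theta$ is bounded from $H^{s-1/2}(I)$ to $H^s(\Omega)$ for $1\le s\le3$, and from $W^{3-1/q,q}(I)$ to $W^{3,q}(\Omega)$.

\subsection{Boundary data}\label{A_glue}
Because $q<2$, a function that lies in $W^{1-1/q,q}$ on $\Sigma$ and on $\Sigma_s$ lies in $W^{1-1/q,q}(\p\Omega)$, with no condition at the corners. It is thus the trace of a function in $W^{1,q}(\Omega)$ of comparable norm \cite[Sections 1.4.4 and 1.5]{Grisvard}.

\subsection{Korn's inequality and the divergence}\label{A_korn}
A rigid motion that vanishes on $\Sigma_s$ is zero. Korn's second inequality and compactness therefore give
\begin{equation}\label{korn}
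\pp{w,w}\asymp\ns{w}_{H^1}\qquad\text{for }w\in H^1(\Omega;\R^2).
\end{equation}
Each $f\in L^2(\Omega)$ of mean zero is the divergence of some $w\in H^1_0(\Omega;\R^2)$ with $\norm{w}_{H^1}\ls\norm{f}_{L^2}$; see \cite[Section III.3]{Galdi}.

\subsection{Weighted inequalities}
Hardy's inequality
\begin{equation}\label{hardy}
\int_0^\infty\abs{f}^qx^{b-q}\,dx\ls\int_0^\infty\abs{f'}^qx^b\,dx
\end{equation}
holds if $b>q-1$ and $f$ has bounded support, or if $b\ne q-1$ and $f$ has compact support in $(0,\infty)$.

By a theorem of Stein \cite{Stein57}, the Beurling transform, which takes $\db f$ to $\p f$, is bounded on $L^q(\C,\abs{y}^bdy)$ for $-2<b<2(q-1)$. For such $b$, and for $f\in W^{1,q}(\C)$ with compact support in $\C\setminus\{0\}$, we thus have
\begin{equation}\label{stein}
\int_\C\abs{\nab f}^q\abs{y}^b\,dy\ls\int_\C\vert\db f\vert^q\abs{y}^b\,dy.
\end{equation}

\subsection{Traces in time}
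For functions on $\Omega$ or $I$, and $0\le s_2\le s_1\le 3$ with $s=(s_1+s_2)/2$,
\begin{equation}\label{timetrace}
\ns{f(t_2)}_{H^s}\ls\ns{f(t_1)}_{H^s}+\int_{t_1}^{t_2}\big(\ns{f}_{H^{s_1}}+\ns{\dt f}_{H^{s_2}}\big),
\end{equation}
with a constant independent of $t_1$ and $t_2$. To see this, extend $f$ to the whole space by Stein's operator \cite[Chapter VI]{Stein70}, differentiate the squared $H^s$ norm in time, and apply the Cauchy--Schwarz inequality on the Fourier side.

\end{document}
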